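# The growth of ascent sequences avoiding an arbitrary pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_p(n)$ be the number of ascent sequences of length $n$ that avoid a pattern $p$. We determine $A_p(n)$ up to an exponential factor for every $p$. The growth is at most exponential exactly when $p$ is contained in $0101\oplus\pi$ for some permutation $\pi$. Otherwise $(A_p(n)/n!)^{1/n}$ has one of the orders
$$(\log n)^{-2},\quad(\log\log n)^{-2},\quad(\log\log\log n)^{-2},\quad\dots,\quad\text{or}\quad 1.$$
All these orders occur, and the correct one can be read off from $p$. We also find the asymptotics of $A_p(n)^{1/n}$ for $p=100$, $110$ and $00\cdots0$. This proves the growth constant $8/(3\pi^2)$ conjectured by Conway, Conway, Elvey Price and Guttmann for $000$, and disproves their conjectures for $100$ and $110$.

## 1. Introduction

A *word* is a finite sequence of nonnegative integers, and $\operatorname{asc}(w)$ is the number of indices $i$ with $w_i<w_{i+1}$. An *ascent sequence* is a word with $x_1=0$ and $x_i\le 1+\operatorname{asc}(x_1\cdots x_{i-1})$ for $i>1$. A word $w$ *contains* $p$, written $p\preceq w$, if some subsequence of $w$ is order-isomorphic to $p$, equalities included. Otherwise $w$ *avoids* $p$. A *pattern* is a word whose set of letters is $\{0,\dots,h-1\}$ for some $h$.

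### Previous results

Duncan and Steingrímsson [3] computed $A_p(n)$ for a number of patterns of length at most four. They also showed that all $p$-avoiding ascent sequences are restricted growth functions if and only if $p\preceq01012$. Their enumerative conjectures were proved by Mansour and Shattuck [8] ($0012$, $1012$, $0123$), Yan [12] ($210$) and Pudwell [10] ($0021$).

All these sequences grow at most exponentially, and [3] raised the question of whether this holds for every pattern. It holds for patterns without repeated letters, by the Marcus–Tardos theorem [9]; see also [11].

Conway, Conway, Elvey Price and Guttmann [2] proved that it fails for $000$, $100$ and $110$. From series analysis they conjectured that

- $A_{000}(n)$ grows like $n!\,(8/(3\pi^2))^n$;
- $A_{100}(n)$ and $A_{110}(n)$ grow like $(3n/4)!\,\mu^n$, with $\mu$ depending on the pattern.

To my knowledge these conjectures have remained open, and no characterization of the patterns with exponential growth was known.

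### New results

Let $u\oplus v$ denote $u$ followed by $v$, with $\max(u)+1$ added to each letter of $v$. Empty summands are allowed and ignored.

The *width* of a word is the least $s$ such that it is a concatenation of $s$ words, each without repeated letters. Up to a shift, this is the analogue of the permutability that Gunby and Pálvölgyi [5] used to classify the growth of pattern-avoiding set partitions.

**Definition.** The *depth* $d(p)$ is the least $k\ge0$ such that
$$p\preceq 0101\oplus b_1\oplus\cdots\oplus b_k\oplus\pi$$
for some words $b_i$ of width at most $2$ and some word $\pi$ without repeated letters. If there is no such $k$, then $d(p)=\infty$.

A word has width at most 2 exactly when it avoids $000$, $0011$ and $1100$. So $d(p)=\infty$ exactly when some $\oplus$-indecomposable summand of $p$ contains one of these three patterns. The pattern $0011\cdots kk$ has depth $k$, so every depth occurs.

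Logarithms are natural. Put
$$L_1=\log n,\qquad L_{j+1}=\log L_j,\qquad R_p(n)=\big(A_p(n)/n!\big)^{1/n}.$$

**Theorem A.** *Let $p$ be any pattern.*

1. *If $d(p)=0$, then $A_p(n)\le C_p^{\,n}$ for a constant $C_p$.*
2. *If $d(p)=1$, then $(\tfrac12-o(1))/L_1^2\le R_p(n)\le C_p/L_1^2$.*
3. *If $d(p)=k$ with $2\le k<\infty$, then $R_p(n)\sim 1/(2L_k^2)$.*
4. *If $d(p)=\infty$, then $c\le R_p(n)\le1$ for an absolute constant $c>0$.*

In particular, Wilf-equivalent patterns have the same depth. The patterns $0120$ and $0121$, whose enumeration is listed as open in [7], have depth 1.

**Theorem B.** $R_{100}(n)\sim R_{110}(n)\sim 2/(\log n)^2$.

Thus both sequences are $n^{n-o(n)}$, whereas the conjecture in [2] predicts $n^{3n/4+o(n)}$.

**Theorem C.** *Let $a\ge2$, let $p$ consist of $a+1$ zeros, and put $E(v)=\sum_{i=0}^a v^i/i!$. Then*
$$\lim_{n\to\infty}R_p(n)=\frac1{T_a},\qquad T_a=\int_0^\infty\frac{\log E(v)}{E(v)-1}\,dv .$$
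*In particular, $R_{000}(n)\to 8/(3\pi^2)$.*

Replacing $E(v)$ by $e^v$ gives $6/\pi^2$, the known constant for all ascent sequences [1, 13].

### Cited tools

We use the classical generating function of the Eulerian polynomials and the following two theorems.

**Marcus–Tardos [9], with Klazar [6].** For each permutation $\pi$ there is a constant $C$ such that at most $C^n$ of the $n\times n$ zero-one matrices avoid the permutation matrix of $\pi$. Hence at most $C^n$ words in $\{0,\dots,n-1\}^n$ avoid $\pi$.

**Erdős [4].** For fixed $d,h\ge2$ there is $\delta>0$ with the following property. If a subset of $\{1,\dots,N\}^d$ contains no product $I_1\times\cdots\times I_d$ of $h$-element sets, then it has $O(N^{d-\delta})$ elements.

## 2. Depth zero

Let $x$ be an ascent sequence. If $\max(x)>0$, then the first occurrence of the maximum is the top of an ascent. It follows that
$$\max(x)\le\operatorname{asc}(x),\qquad\text{and so}\qquad x_i\le i-1. \tag{1}$$
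In particular, $A_p(n)\le n!$.

The next lemma extends the argument of [3, Lemma 2.4].

**Lemma 1.** *Let $z$ be a nonempty word, and let $x$ be an ascent sequence avoiding $0101\oplus z$. Then for some $M$, the subsequence of letters $\le M$ and the subsequence of letters $>M$ both avoid $201\oplus z$.*

*Proof.* Let $y$ be the longest prefix of $x$ in which the first occurrences of letters are $0,1,2,\dots$ in that order. Let $M=\max(y)$.

Suppose the letters $\le M$ contain an occurrence $c\,a\,b\,z'$ of $201\oplus z$, where $a<b<c$. The first occurrences of $a$ and $b$ precede $c$, in that order. So $x$ contains $abab\,z'$, a contradiction.

If $y=x$ we are done. Otherwise the letter after $y$ is at least $M+2$, so $\operatorname{asc}(y)\ge M+1$. Two ascents of $y$ therefore have the same top $b$. Let $ab$ be the later one. The first $a$ precedes the first $b$, so $y$ contains $abab$. All letters $>M$ come after $y$, so they avoid $z$, and hence also $201\oplus z$. ∎

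*Proof of Theorem A(1).* Let $p\preceq0101\oplus\pi$ with $\pi$ a nonempty permutation, and put $q=201\oplus\pi$. In an occurrence of $q\oplus q$, either the first summand has all letters $\le M$ or the second has all letters $>M$. By Lemma 1, every $p$-avoiding ascent sequence therefore avoids the permutation $q\oplus q$. Now apply (1) and the Marcus–Tardos theorem. ∎

## 3. Lower bounds

The *slack* of an ascent sequence is $\operatorname{sl}(x)=\operatorname{asc}(x)-\max(x)$. Call a nonempty word $w$ *$u$-admissible* if $w_i\le u+\operatorname{asc}(w_1\cdots w_{i-1})$ for all $i\ge1$. If $\operatorname{sl}(x)\ge u$ and $w$ is $u$-admissible, then $x\oplus w$ is an ascent sequence, and
$$\operatorname{sl}(x\oplus w)=\operatorname{sl}(x)+\operatorname{asc}(w)-\max(w). \tag{2}$$

Our constructions first gain slack by repeating letters. They then spend it on a long word with distinct letters.

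### 3.1 Building blocks

**Lemma 2.** *Let $1\le u\le m\le u^2/2$ and $1\le g\le m$.*

*(a) There is a set $\mathcal P(u,m)$ of $u$-admissible words of length $m$ without repeated letters such that $|\mathcal P(u,m)|\ge (u^2/(8m))^m$. If $u=o(m)$ and $m=o(u^2)$, then*
$$|\mathcal P(u,m)|\ge \Big(\frac{eu^2}{2m}\Big)^m e^{-o(m)}.$$

*(b) Let $\mathcal D(u,m,g)$ be the set of words $\sigma\tau$, where $\sigma\in\mathcal P(u,m)$ and $\tau$ is a rearrangement of $\sigma$ with at most $g$ increasing runs. Then*
$$|\mathcal D(u,m,g)|\ge\Big(\frac{u^2g}{32m}\Big)^m.$$
*If $\operatorname{sl}(x)\ge u$ and $w\in\mathcal D(u,m,g)$, then $x\oplus w$ is an ascent sequence of slack at least $m-g-u$.*

*Proof.* (a) Proceed in stages $j=0,\dots,u-1$. At stage $j$, choose a subset of the $u-j$ smallest unused nonnegative integers and append it in increasing order. Choose $m$ letters in total, and let $\mathcal P(u,m)$ be the set of resulting words.

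Suppose $t$ letters were written before stage $j$. They form at least $t-j$ ascents, and the new letters are less than $t+u-j$. So the word is $u$-admissible. The finished word has at least $m-u$ ascents and maximum less than $m+u$.

There are $\binom{u(u+1)/2}{m}$ ways to make the choices. The word and the sizes of the $u$ subsets determine the choices, so
$$|\mathcal P(u,m)|\ge\binom{u(u+1)/2}{m}\Big/\binom{m+u}{u}.$$
Both estimates follow.

(b) Distribute $m$ distinct letters among $g$ ordered boxes and sort each box. This gives at least $g^m/\binom{m+g}{g}\ge(g/4)^m$ different words $\tau$, which proves the count.

The word $\sigma\tau$ is $u$-admissible because $\tau$ only repeats earlier letters. By (2), the new slack is at least
$$u+(m-u)+(m-g)-(m+u)=m-g-u.\qquad∎$$

We start from one of the two *seeds*
$$S_u=(01)^{u+1},\qquad S'_u=01\cdots u\,01\cdots u .$$
Both are ascent sequences of length $2u+2$ and slack $u$.

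**Lemma 3.** *Let $0\le j<d(p)$ and $u\ge1$. There is a seed $S\in\{S_u,S_u'\}$ such that $S\oplus w_1\oplus\cdots\oplus w_j\oplus\pi$ avoids $p$ whenever all $w_i$ have width at most 2 and $\pi$ has no repeated letters.*

*Proof.* Suppose that for each seed some such word contains $p$. Each of the two occurrences places a prefix of $p$, possibly empty, in the seed. The shorter of these prefixes is contained in both seeds. It therefore has at most two distinct letters and is contained in $S'_u$, so it is contained in $0101$. In the corresponding occurrence we may replace the seed by $0101$. This gives $d(p)\le j$, a contradiction. ∎

**Lemma 4.** *For each $U>24$ there are $u\le24$, $j$ and $\ell=12U+O(\log U)$ with the following property. For either seed $S\in\{S_u,S'_u\}$, at least $U^\ell e^{-O(U)}$ ascent sequences of length $\ell$ and slack at least $U$ have the form $S\oplus w_1\oplus\cdots\oplus w_j$ with all $w_i$ of width 2.*

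*Proof.* Put $u_i=\lceil U/2^i\rceil$. Let $j$ be least with $u_j\le24$, and take $u=u_j\ge13$. For $i=j,j-1,\dots,1$, append a summand from $\mathcal D(u_i,6u_i,3u_i)$.

By Lemma 2, step $i$ raises the slack to at least $2u_i\ge u_{i-1}$. It uses $12u_i$ letters and can be done in at least
$$(u_i/8)^{12u_i}\ge (U/2^{i+3})^{12u_i}$$
ways. Finally, $\sum_{i=1}^ju_i=U+O(\log U)$ and $\sum_{i=1}^j(i+3)u_i=O(U)$. ∎

*Proof of Theorem A(4).* For large $n$, apply Lemma 4 with $U=\lfloor n/25\rfloor$ and the seed given by Lemma 3. Then append a summand from $\mathcal P(U,n-\ell)$. This gives
$$A_p(n)\ge U^\ell e^{-O(n)}\big(U^2/(8n)\big)^{n-\ell}\ge(cn)^n.$$
Small $n$ are covered by decreasing $c$, since $01\cdots(n-1)$ avoids $p$. ∎

### 3.2 Finite depth

Fix the target length $n$. Define the *loss* of a set $\mathcal X$ of words of length $\ell$ to be $\ell\log n-\log|\mathcal X|$. Losses add when sets are combined by $\oplus$. By Lemma 2,
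$$\text{the loss of }\mathcal D(u,m,g)\text{ is at most }\ m\log\frac{32\,m\,n^2}{g\,u^2}. \tag{3}$$

**Lemma 5.** *Fix $k\ge1$ and $\theta>0$, and let $L=L_k$. Let $\mathcal X$ be a set of ascent sequences with common length $\ell=o(n)$ and slack at least $(\theta-o(1))n/L$. Suppose $\mathcal X$ has loss at most $(2+o(1))n$. Then at least*
$$n!\,\Big(\frac{\theta^2-o(1)}{2L^2}\Big)^n$$
*ascent sequences of length $n$ have the form $x\oplus\pi$, with $x\in\mathcal X$ and $\pi$ without repeated letters.*

*Proof.* There are at least $n^\ell e^{-2n-o(n)}$ choices of $x$. By Lemma 2(a), there are at least $n^{n-\ell}(e\theta^2/(2L^2))^ne^{-o(n)}$ choices of $\pi$. Multiply and use Stirling's formula. ∎

**Lower bound in Theorem A(2).** Let $\mathcal X$ consist of the single seed given by Lemma 3 for $j=0$ and $u=\lfloor n/L_1\rfloor$. Apply Lemma 5 with $\theta=1$.

**Lower bound in Theorem A(3).** Put $L=L_k$ and $u_j=\lfloor n/(LL_j)\rfloor$ for $1\le j\le k-1$. Build $\mathcal X$ in three steps, estimating losses by (3).

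- Start with the seed of slack $u_1$ that Lemma 3 gives for $k-1$ summands. Its loss is $O(n/L)$.
- For $j=1,\dots,k-2$, append a summand from $\mathcal D(u_j,3u_{j+1},u_{j+1})$. The slack becomes at least $u_{j+1}$. The loss is $O(u_{j+1}L_{j+1})=O(n/L)$.
- Append a summand from $\mathcal D(u_{k-1},\lfloor n/L\rfloor,\lfloor n/L^2\rfloor)$. The slack becomes at least $(1-o(1))n/L$. The loss is at most $(n/L)(2\log L_{k-1}+O(\log L))=(2+o(1))n$.

Apply Lemma 5 with $\theta=1$. The resulting sequences avoid $p$ by Lemma 3.

**Lower bounds in Theorem B.** Put $L=L_1$, $m=\lfloor2n/L\rfloor$ and $u=\lfloor n/L^2\rfloor$.

For $100$, let $\mathcal X$ consist of the words $01\cdots(m-1)\,\tau$, where $\tau$ is a permutation of $0,\dots,m-1$ with at most $u$ increasing runs. The slack is at least $m-u$, and $|\mathcal X|\ge(u/4)^m$. In $x\oplus\pi$, no entry preceded by a larger entry is repeated later. So $100$ is avoided.

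For $110$, let $\mathcal X=S'_u\oplus\mathcal D(u,m,1)$. The slack is at least $m-1-u$. In $x\oplus\pi$, no second occurrence of a letter is followed by a smaller letter. So $110$ is avoided.

In both cases the loss is at most $(2+o(1))n$, and Lemma 5 applies with $\theta=2$.

## 4. Upper bounds

A *repeat* in a word is a position whose letter has occurred earlier. Let $\operatorname{rep}(w)$ be the number of repeats. It is additive when a word is split into subsequences with disjoint alphabets.

By (1), an ascent sequence $x$ has at most $\operatorname{asc}(x)+1$ distinct letters. Hence it has at most $\operatorname{rep}(x)$ *non-ascents*, that is, indices $i$ with $x_i\ge x_{i+1}$.

A *partial word of size $m$* is a function from an $m$-element subset of $\{1,\dots,n\}$ to $\{0,\dots,n-1\}$. For pattern containment we read it from left to right.

### 4.1 Three counting lemmas

The first lemma bounds the number of ascent sequences with few repeats.

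**Lemma 6.** *Suppose $r=o(n)$, $r^2/n\to\infty$ and $0\le m\le r$. A partial word of size $m$ extends to at most*
$$n^{-m}\Big(\frac{er^2}{2n}\Big)^ne^{o(n)}$$
*ascent sequences of length $n$ with at most $r$ repeats. In particular, for large $n$ there are at most $(2r^2/n)^n$ ascent sequences of length $n$ with at most $r$ repeats.*

*Proof.* Choose $r$ further positions so that the $m+r$ positions together include every repeat. Choose the letters at these $r$ positions, and choose the set of non-ascents. There are at most $n^re^{o(n)}$ ways to do this. The remaining $F=n-m-r$ positions, which we call free, hold first occurrences.

The non-ascents cut the sequence into strictly increasing runs, numbered $j=0,1,\dots$, with $j\le r$. Suppose run $j$ has length $\ell_j$, has $F_j$ free positions, and is preceded by $t_j$ positions.

The prefix ending with run $j$ has $t_j+\ell_j-1-j$ ascents. By (1), its letters are among the $t_j+\ell_j-j$ smallest nonnegative integers. Earlier runs use at least $t_j-r$ of these. So, given the earlier runs, run $j$ can be filled in at most $\binom{r-j+\ell_j}{F_j}$ ways.

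By Vandermonde's identity, the product of these numbers is at most
$$\binom{r(r+1)/2+n}{F}\le\Big(\frac{er^2}{2n}\Big)^{F}e^{o(n)}.$$
Finally,
$$n^r\Big(\frac{er^2}{2n}\Big)^{-m-r}\le n^{-m}(n/r)^{4r}=n^{-m}e^{o(n)}.\qquad∎$$

The second lemma shows that repeating letters while avoiding a pattern is expensive. Its proof groups points into cells, an idea also used in [6, 9].

**Lemma 7.** *Let $q$ be a nonempty word of width at most $s$, where $s\ge2$. There is $c>0$ such that the following holds for large $n$ and all $K\ge n/(\log n)^3$. At most $n^{(s-c)K}$ partial words of size $sK$ avoid $q$ and consist of $K$ disjoint $s$-tuples of equal letters.*

*Proof.* Represent a tuple with letter $y$ and positions $i_1<\dots<i_s$ by the point $(y,i_1,\dots,i_s)$. The set of $K$ points determines the partial word.

Put $N=\lfloor n^{1/(2s+2)}\rfloor$. Divide the letters, and likewise the positions, into $N$ intervals of length at most $2n/N$. This gives $N^{s+1}\le\sqrt n$ cells. Let $H\subseteq\{1,\dots,N\}^{s+1}$ be the set of cells containing a point.

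Let $q$ have $h$ distinct letters. Then $q\preceq\sigma_1\cdots\sigma_s$ for some permutations $\sigma_j$ of $\{1,\dots,h\}$.

We claim that $H$ contains no product $I_0\times\cdots\times I_s$ of $(h+1)$-element sets. Suppose it does. Since positions increase within a tuple, $\max I_j\le\min I_{j+1}$ for $1\le j<s$. Delete the largest element of each set, so that these inequalities become strict.

For each $y\in\{1,\dots,h\}$, pick a point in the following cell. Its coordinate $0$ is the $y$-th smallest element of $I_0$, and its coordinate $j\ge1$ is the $\sigma_j^{-1}(y)$-th smallest element of $I_j$. These $h$ tuples form an occurrence of $\sigma_1\cdots\sigma_s$. This contradiction proves the claim.

By Erdős's theorem, $|H|=O(N^{s+1-\delta})$. So the cells of $H$ contain at most $Cn^{s+1-2c}$ lattice points, where $2c=\delta/(2s+2)$. Choosing $H$ and then the $K$ points gives at most
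$$2^{\sqrt n}\big(eCn^{s+1-2c}/K\big)^K\le n^{(s-c)K}$$
possibilities. ∎

For the rest of this section, $L=L_k$ with $k$ fixed. Call a family *negligible* if its size is $O(n^nL^{-3n})$. Negligible families do not affect the bounds to be proved.

**Lemma 8.** *Fix $\gamma>0$, and let $\mathcal F$ be a set of ascent sequences of length $n$. Suppose that for large $n$ and each $r\ge n/L^2$, there are $m\le r$ and a set of at most $n^me^{-\gamma rL}$ partial words of size $m$, such that every $x\in\mathcal F$ with $\operatorname{rep}(x)=r$ extends one of them. Then*
$$|\mathcal F|\le n!\,\Big(\frac{2+o(1)}{\gamma^2L^2}\Big)^n.$$

*Proof.* The sequences with $r<n/L^2$ are negligible by Lemma 6. Those with $r>n/\sqrt L$ number at most $n\cdot n^ne^{-\gamma n\sqrt L}$, so they are negligible too.

For the remaining $r$, write $r=\theta n/L$. By Lemma 6, uniformly in this range, the number of sequences with $r$ repeats is at most
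$$\Big(\frac{en}{2L^2}\,\theta^2e^{-\gamma\theta}\Big)^ne^{o(n)}.$$
Now use $\theta^2e^{-\gamma\theta}\le4/(e\gamma)^2$ and sum over $r$. ∎

### 4.2 Depth one

**Upper bound in Theorem A(2).** Absorbing $\pi$ into $b_1$, we have $p\preceq0101\oplus b$ with $b$ of width 2. The word $q=201\oplus b$ also has width 2.

Let $x$ avoid $p$ and have $r\ge n/L_1^2$ repeats. By Lemma 1, $x$ has a $q$-avoiding subsequence with at least $r/2$ repeats. That subsequence contains $K=\lceil r/4\rceil$ disjoint pairs of equal letters. By Lemma 7, we may apply Lemma 8 with $m=2K$ and $\gamma=c/4$. ∎

**Upper bounds in Theorem B.** Let $\operatorname{rep}(x)=r\ge n/L_1^2$. If $x$ avoids $110$, then its $r$ repeats form a weakly increasing subsequence. If $x$ avoids $100$, then the $r$ positions whose letter occurs again later form one.

For fixed $\varepsilon\in(0,1)$ and large $n$, the number of weakly increasing partial words of size $r$ is at most
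$$\binom nr\binom{2n}r\le(2e^2L_1^4)^r\le n^{\varepsilon r}.$$
Apply Lemma 8 with $m=r$ and $\gamma=1-\varepsilon$, and let $\varepsilon\to0$. ∎

### 4.3 Depth $k\ge2$

Any two words $uv$ and $u'v'$ of width at most 2 are contained in a single such word: make their alphabets disjoint and take $uu'vv'$. So there is one word $b$ of width 2 such that $p\preceq P_k$, where
$$P_j=0101\oplus\underbrace{b\oplus\cdots\oplus b}_{j}.$$
Note that $201\oplus b$ has width at most 2 and $201\oplus b\oplus b$ has width at most 3.

For $1\le j\le k-1$, put
$$\eta_j=\lfloor nL/L_j\rfloor,\qquad \rho_j=\lfloor L\eta_j\rfloor .$$
Call a $p$-avoiding ascent sequence $x$ of length $n$ *typical* if it has the following two properties.

**(T1)** Let $(q,s)$ be any of $(201\oplus b,2)$, $(201\oplus b\oplus b,3)$ and $(p,|p|)$. Every $q$-avoiding subsequence $w$ of $x$ with $D$ distinct letters satisfies
$$\operatorname{rep}(w)\le(s-2)D+s\eta_1.$$

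**(T2)** For $1\le j\le k-2$, the prefix of $x$ of length $\eta_{j+1}$ has more than $\rho_j$ repeats.

**Step 1: atypical sequences are negligible.** A letter of multiplicity $\mu$ contributes $\mu-1\le s-2+s\lfloor\mu/s\rfloor$ repeats. So if (T1) fails, then $w$ contains $\eta_1$ disjoint $s$-tuples of equal letters. By Lemma 7, the number of such $x$ is
$$O(n^{n-c\eta_1})=n^ne^{-(c+o(1))nL}$$
for some $c>0$.

Suppose (T2) fails for some $j$, and put $t=\eta_{j+1}$. We have $\rho_j=o(t)$ and $\rho_j^2/t\to\infty$. By Lemma 6, applied with length $t$, the number of possible prefixes is at most $(2\rho_j^2/t)^t\le(n/L_j)^t$. So the number of such $x$ is at most
$$n^ne^{-tL_{j+1}}=n^ne^{-(1+o(1))nL}.$$
Both bounds are negligible.

Now let $x$ be typical and $n$ large. We will use the following consequence of (1).

$(*)$ *All letters $\ge t$ lie to the right of the prefix of length $t$, and exceed all of its letters.*

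**Step 2: for $1\le j\le k-1$, every prefix of $x$ with more than $\rho_j$ repeats contains $P_j$.** We use induction on $j$. Let $y$ be a prefix that avoids $P_j$.

If $j=1$, then Lemma 1 and (T1) give $\operatorname{rep}(y)\le4\eta_1\le\rho_1$.

Let $j\ge2$. By (T2) and induction, the prefix of $x$ of length $\eta_j$ contains $P_{j-1}$. By $(*)$, the letters $\ge\eta_j$ of $y$ avoid $b$. By (T1), they contribute at most $2\eta_1$ repeats. The letters $<\eta_j$ avoid $p$, so by (T1) they contribute $O(\eta_j)$ repeats. Hence $\operatorname{rep}(y)=O(\eta_j)$, which is less than $\rho_j$.

**Step 3: a long prefix has few repeats.** Fix $\varepsilon\in(0,1/4)$. Suppose $r=\operatorname{rep}(x)\ge n/L^2$, and put $t=\lfloor(1-\varepsilon)r\rfloor$. Since $L_{k-1}=e^L$, we have $\eta_{k-1}\le\rho_{k-1}=o(r)$. We claim that the prefix of length $t$ has at most $\rho_{k-1}$ repeats.

Suppose not. By Step 2, this prefix contains $P_{k-1}$. Since $x$ avoids $P_k$, the letters $\ge t$ avoid $b$ and contribute at most $2\eta_1$ repeats. For the letters $<t$ there are two cases.

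- Let $k=2$. Lemma 1 splits these letters by value into two subsequences that avoid $201\oplus b\oplus b$. By (T1), they contribute at most $t+6\eta_1$ repeats in total.
- Let $k\ge3$. By (T2) and Step 2, the prefix of length $\eta_{k-1}$ contains $P_{k-2}$. By $(*)$, the letters in $[\eta_{k-1},t)$ avoid $b\oplus b$, so they contribute at most $t+3\eta_1$ repeats. The letters below $\eta_{k-1}$ contribute $O(\eta_{k-1})$.

In both cases $r\le t+O(\eta_{k-1})\le(1-\varepsilon+o(1))r$. This contradiction proves the claim.

**Step 4: conclusion.** We have $t\ge n/(2L^2)$ and $\rho_{k-1}\le nL^2e^{-L}$. By Step 3 and Lemma 6, the number of possible prefixes of length $t$ is at most
$$(2\rho_{k-1}^2/t)^t\le(4nL^6e^{-2L})^t\le n^te^{-(2-3\varepsilon)rL}.$$
Apply Lemma 8 to the typical sequences, with $m=t$ and $\gamma=2-3\varepsilon$. Letting $\varepsilon\to0$ gives $\limsup L^2R_p(n)\le\frac12$. This completes the proof of Theorem A. ∎

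## 5. Bounded multiplicities: proof of Theorem C

Here $A(n)=A_p(n)$ counts the ascent sequences in which each letter occurs at most $a$ times. For $q>0$ and $v\ge0$, put
$$\lambda(q)=\int_0^1q^t\,dt=\frac{q-1}{\log q},\qquad \beta(q)=\frac{q\lambda'(q)}{\lambda(q)},\qquad f(v)=\frac1{\lambda(E(v))},$$
where $\lambda(1)=1$. These functions are smooth and positive. We have $T_a=\int_0^\infty f$, which is finite because $a\ge2$.

### 5.1 Ascents in arrangements of a multiset

**Lemma 9.** *Fix $q\ge1$ and $\delta>0$. Consider a multiset of size $m$ with multiplicities $\mu_y\le a$, and put $W=m!\,\lambda(q)^m/\prod_y\mu_y!$. The following hold uniformly in the multiset.*

*(a) The number of arrangements with exactly $b$ ascents is $O(Wq^{-b})$.*

*(b) At least $Wq^{-\beta(q)m}e^{-o(m)}$ arrangements have at least $(\beta(q)-\delta)m$ ascents.*

*Proof.* Let $\mathcal E_m(q)=\sum_\sigma q^{\operatorname{asc}(\sigma)}$, summed over the permutations of length $m$. Euler's formula is
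$$\sum_{m\ge0}\mathcal E_m(q)\frac{z^m}{m!}=\frac{q-1}{q-e^{(q-1)z}}.$$
For positive $q\ne1$, the unique pole of least modulus is simple and lies at $1/\lambda(q)$. Hence $\mathcal E_m(q)=\Theta(m!\,\lambda(q)^m)$ for each fixed $q>0$. The case $q=1$ is trivial.

Label the elements of the multiset by $1,\dots,m$ in weakly increasing order. Each arrangement $w$ comes from exactly $\prod_y\mu_y!$ permutations $\sigma$. For these,
$$0\le\operatorname{asc}(\sigma)-\operatorname{asc}(w)\le\#\{i:w_i=w_{i+1}\}. \tag{4}$$
Since $q\ge1$, we get $\sum_wq^{\operatorname{asc}(w)}=O(W)$. This proves (a).

For (b), choose $\sigma$ with probability proportional to $q^{\operatorname{asc}(\sigma)}$. For each fixed real $t$, the expectation of $e^{t\operatorname{asc}(\sigma)}$ is $\Theta\big((\lambda(qe^t)/\lambda(q))^m\big)$. The derivative of $\log\lambda(qe^t)$ at $t=0$ is $\beta(q)$. Markov's inequality, with small $t$ of either sign, shows that $\operatorname{asc}(\sigma)/m\to\beta(q)$ in probability.

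Therefore at least $m!\,\lambda(q)^mq^{-\beta(q)m}e^{-o(m)}$ permutations have $(\beta(q)+o(1))m$ ascents. At most $(2a)^mm^{m-\delta m/2}$ permutations give a word with $\delta m/2$ or more adjacent equal pairs. This is a vanishing fraction of the previous number. Discard these permutations, apply (4), and divide by $\prod_y\mu_y!$. ∎

### 5.2 Blocks and groups

Fix $V>0$ and an integer $J\ge1$. Put $h=V/J$ and $v_j=(J+1-j)h$, so that $v_1=V$ and $v_{J+1}=0$.

We will cut a word into $J$ consecutive *blocks* and its alphabet into $J$ consecutive *groups*. Letters of group $i$ may appear only in blocks $i,\dots,J$.

The *content* $\mu=(\mu_{y,j})$ records how often letter $y$ occurs in block $j$. Write $\mu!=\prod_{y,j}\mu_{y,j}!$. For a letter $y$ in group $i$, the multinomial theorem gives
$$\sum_{\mu_{y,i}+\dots+\mu_{y,J}\le a}\ \prod_{j=i}^J\frac{h^{\mu_{y,j}}}{\mu_{y,j}!}=E(v_i). \tag{5}$$

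### 5.3 Upper bound

Put $Q=\sum_{j=1}^Jhf(v_j)$. Cut each sequence counted by $A(n)$ into blocks of fixed lengths $m_j=nhf(v_j)/Q+O(1)$. Fix the number $b_j$ of ascents inside each block $j$. There are at most $n^J$ choices of these numbers.

By (1), the letters in the first $j$ blocks are at most $b_1+\dots+b_j+j-1$. So we may take groups of sizes $b_i+1$. By (5), the possible contents satisfy
$$\sum_\mu\frac1{\mu!}\le h^{-n}\prod_{i=1}^JE(v_i)^{b_i+1}.$$

Apply Lemma 9(a) to block $j$ with $q=E(v_j)$, and sum over the contents. The powers $E(v_j)^{b_j}$ cancel, leaving
$$A(n)\le O(n^J)\prod_{j=1}^J\frac{m_j!}{(hf(v_j))^{m_j}}=\Big(\frac n{eQ}\Big)^ne^{o(n)}.$$
Let $J\to\infty$ and then $V\to\infty$. Then $Q\to T_a$, so $\limsup R_p(n)\le1/T_a$.

### 5.4 Lower bound

**Parameters.** Put $\beta_j=\beta(E(v_{j+1}))$, and define recursively
$$\kappa_1=\frac{f(V)E(V)}{E'(V)},\qquad \alpha_j=h\sum_{i\le j}\kappa_i\frac{E'(v_i)}{E(v_i)},\qquad \kappa_{j+1}=\beta_j\alpha_j\qquad(1\le j\le J).$$
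Since $a\ge2$, we have $\kappa_1\to0$ as $V\to\infty$.

We have $\alpha_1=hf(v_1)$. The identity $\beta(E)E'/E=-f'/f$ gives, for $j<J$,
$$\frac{\alpha_{j+1}}{\alpha_j}=1-h\frac{f'(v_{j+1})}{f(v_{j+1})}=\frac{f(v_{j+1})}{f(v_j)}\big(1+O_V(h^2)\big).$$
Multiplying these ratios, and using $f(v_j)=f(v_{j+1})(1+O_V(h))$, we obtain
$$\alpha_j=hf(v_{j+1})\big(1+O_V(h)\big)\qquad(1\le j\le J). \tag{6}$$

**Choosing the content.** Let $N\to\infty$ with $V$ and $J$ fixed. Give group $i$ exactly $\lfloor\kappa_iN\rfloor$ letters, the first group starting at $0$.

Choose the multiplicities of the letters independently. For a letter in group $i$, use as probabilities the terms of (5) divided by $E(v_i)$. Its expected multiplicity in each block $j\ge i$ is $hE'(v_i)/E(v_i)$.

By Chebyshev's inequality, with probability tending to 1 all block lengths satisfy $m_j=\alpha_jN+O(N^{2/3})$. Some one such vector $(m_j)$ therefore has probability $N^{-O(1)}$. Fix it, and put $m=\sum_j m_j$. The contents with these block lengths satisfy
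$$\sum_\mu\frac1{\mu!}\ge e^{-o(N)}h^{-m}\prod_{i=1}^JE(v_i)^{\kappa_iN}.$$

**Arranging the blocks.** Fix $\delta>0$ with $\delta\sum_j\alpha_j<\kappa_1/2$. Arrange each block $j$ with at least $(\beta_j-\delta)m_j$ ascents. By Lemma 9(b) with $q=E(v_{j+1})$, the number of words $w$ obtained is at least
$$e^{-o(N)}\prod_{i=1}^JE(v_i)^{\kappa_iN}\ \prod_{j=1}^J\frac{m_j!\;E(v_{j+1})^{-\kappa_{j+1}N}}{(hf(v_{j+1}))^{m_j}}.$$
Since $E(v_{J+1})=1$, the powers of $E$ cancel except for $E(V)^{\kappa_1N}\ge1$. By (6), the number of words is at least
$$(N/e)^m\,e^{-O_V(h)N-o(N)}.$$

The letters in block $j$ are less than $(\kappa_1+\dots+\kappa_j)N$. For large $N$, the earlier blocks contain at least $(\kappa_2+\dots+\kappa_j)N-\kappa_1N$ ascents. So each $w$ is $U$-admissible for $U=\lceil2\kappa_1N\rceil$.

**Adding a prefix.** Take $x$ from Lemma 4, for this $U$ and the seed $S'_u$. Each letter occurs at most twice in $x$. So $x\oplus w$ is an ascent sequence in which each letter occurs at most $a$ times. Its length is
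$$n'=\ell+m=\Lambda N+O(N^{2/3}),\qquad\text{where }\ \Lambda=24\kappa_1+\sum_j\alpha_j .$$

For large $V$, the number of choices of $x$ is at least
$$U^\ell e^{-O(U)}\ge N^\ell e^{-\varepsilon_VN-o(N)},$$
where $\varepsilon_V=O(\kappa_1\log(1/\kappa_1))$ tends to $0$ as $V\to\infty$. Hence
$$A(n')\ge(N/e)^{n'}e^{-(\varepsilon_V+O_V(h)+o(1))N}.$$

The function $A$ is nondecreasing: to any ascent sequence $y$ we may append $\operatorname{asc}(y)+1$, which is a new letter by (1). Given large $n$, take $N=\lfloor(n-n^{3/4})/\Lambda\rfloor$. Then $0\le n-n'=O(n^{3/4})$, so
$$\liminf_{n\to\infty} R_p(n)\ge\Lambda^{-1}e^{-(\varepsilon_V+O_V(h))/\Lambda}.$$
Let $J\to\infty$ and then $V\to\infty$. By (6), $\Lambda\to T_a$. This proves that $R_p(n)\to1/T_a$.

### 5.5 The constant for 000

Let $a=2$ and $w=1+v$, so that $E=(1+w^2)/2$. Using
$$\frac{\log E}{E-1}=\int_0^1\frac{dt}{1+t(E-1)},$$
we get
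$$T_2=\int_0^1\!\!\int_1^\infty\frac{2\,dw\,dt}{2-t+tw^2}=\int_0^1\frac{2}{\sqrt{t(2-t)}}\arctan\sqrt{\frac{2-t}{t}}\;dt .$$
The substitution $t=1-\cos\varphi$ gives
$$T_2=\int_0^{\pi/2}(\pi-\varphi)\,d\varphi=\frac{3\pi^2}8 .$$
This completes the proof of Theorem C. ∎

## 6. Remaining questions

Theorems A(3), B and C determine $A_p(n)$ up to a factor $e^{o(n)}$. They do not identify that factor. In particular, for $000$ we prove the growth constant conjectured in [2], but not the finer asymptotic form suggested there.

We also leave open whether $(\log n)^2R_p(n)$ converges for every pattern of depth 1, and whether $R_p(n)$ converges for every pattern of infinite depth.

## References

1. M. Bousquet-Mélou, A. Claesson, M. Dukes and S. Kitaev, (2+2)-free posets, ascent sequences and pattern avoiding permutations, *J. Combin. Theory Ser. A* 117 (2010), 884–909.
2. A. R. Conway, M. Conway, A. Elvey Price and A. J. Guttmann, Pattern-avoiding ascent sequences of length 3, *Electron. J. Combin.* 29(4) (2022), P4.25.
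3. P. Duncan and E. Steingrímsson, Pattern avoidance in ascent sequences, *Electron. J. Combin.* 18(1) (2011), P226.
4. P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964), 183–190.
5. B. Gunby and D. Pálvölgyi, Asymptotics of pattern avoidance in the Klazar set partition and permutation-tuple settings, arXiv:1707.07809.
6. M. Klazar, The Füredi–Hajnal conjecture implies the Stanley–Wilf conjecture, in *Formal Power Series and Algebraic Combinatorics*, Springer, 2000, 250–255.
7. Q. Liu, S. Kitaev and P. B. Zhang, Simultaneous avoidance of length-4 patterns in ascent sequences, *Discrete Math. Theor. Comput. Sci.* 28:3 (2026); arXiv:2604.06735.
8. T. Mansour and M. Shattuck, Some enumerative results related to ascent sequences, arXiv:1207.3755.
9. A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley–Wilf conjecture, *J. Combin. Theory Ser. A* 107 (2004), 153–160.
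10. L. K. Pudwell, Ascent sequences and the binomial convolution of Catalan numbers, *Australas. J. Combin.* 64 (2016), 21–43.
11. B. Testart, Completing the enumeration of inversion sequences avoiding one or two patterns of length 3, arXiv:2407.07701.
12. S. H. F. Yan, Ascent sequences and 3-nonnesting set partitions, *European J. Combin.* 39 (2014), 80–94.
13. D. Zagier, Vassiliev invariants and a strange identity related to the Dedekind eta-function, *Topology* 40 (2001), 945–960.
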